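\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\cbin}[2]{\begin{Bmatrix}#1\\#2\end{Bmatrix}}

\title{Bailey Pairs and $q$-Binomial Multisums with Arbitrary Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D15}

\begin{document}

\begin{abstract}
Kanade and Lovejoy evaluated Bailey pair multisums in which one $q$-binomial
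coefficient is shifted by $1$. We evaluate these multisums, and their false
theta companions, with an arbitrary integer shift in every position and two
free parameters. We then determine which nonnegative shifts of the
Chern--Li--Stanton--Xue--Yee sum, and of its dilation, give an infinite product.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<|q|<1$. For $n,N\in\ZZ$ we write
\[
(a)_\infty=(a;q)_\infty=\prod_{j\ge0}(1-aq^j),\qquad
(a)_n=(a;q)_n=\frac{(a)_\infty}{(aq^n)_\infty},\qquad
(a_1,\dots,a_k)_n=(a_1)_n\cdots(a_k)_n,
\]
so that $1/(q)_n=0$ for $n<0$, and
\begin{equation}\label{qbin}
\qbin Nn=\qbin Nn_q=
\begin{cases}
(q^{n+1})_{N-n}/(q)_{N-n}&\text{if $n\le N$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This is the ordinary $q$-binomial coefficient unless $n\le N<0$. The unit
vectors of $\ZZ^m$ are $\be_1,\dots,\be_m$, and $\be_0=0$.

The main theorem of Kanade and Lovejoy \cite[Theorem 1.2]{KL} reads as follows
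once the order of the summation variables is reversed.

\begin{Theorem}[\cite{KL}]\label{thm:KL}
Let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $q$ such that
\begin{equation}\label{fcond}
\alpha_n=\frac{1-q^{2n+1}}{1-q}f_n,\qquad f_{-n-1}=-q^{2n+1}f_n\qquad(n\ge0).
\end{equation}
If $\bd=(d_1,\dots,d_m)=\be_j$ with $0\le j\le m$, then
\begin{equation}\label{KL}
\sum_{n_1,\dots,n_m\ge0}
\frac{q^{\sum_k\binom{n_k+1}2}(q^2;q^2)_{n_m+d_m}\beta_{n_m+d_m}}{(q)_{n_1}}
\prod_{k=1}^{m-1}\qbin{n_k+d_k}{n_{k+1}}
=\frac{(-q)_\infty}{(q)_\infty}\sum_{n\in\ZZ}q^{m\binom{n+1}2-jn}f_n.
\end{equation}
\end{Theorem}

The case $\beta_n=1/(q^2;q^2)_n$ is an identity of Chern, Li, Stanton, Xue and
Yee \cite{CLSXY} arising from Ariki--Koike algebras. Kanade and Lovejoy also
gave a false theta version and a dilated version of Theorem~\ref{thm:KL}. Dousse
and Jang \cite{DJ} have since derived the identity of \cite{CLSXY} from
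Andrews--Gordon type identities with parity restrictions. In all of these
versions at most one $d_k$ is nonzero, and it equals $1$. For the
Andrews--Gordon sums there is a parallel problem, in which one varies the linear
terms in the exponent; see Berkovich and Paule \cite{BP} and the identities
announced by Berkovich and Dhar \cite{BD}.

In the first part of this paper we extend Theorem~\ref{thm:KL} to every
$\bd\in\ZZ^m$, and we add two free parameters $y$ and $z$. Put $x=yz/q$, let
$z_k=z$ for odd $k$ and $z_k=y$ for even $k$, and set
\[
\Pi_\bd(\bn)=\prod_{k=1}^m z_k^{n_k}q^{\binom{n_k}2}
\prod_{k=1}^{m-1}\qbin{n_k+d_k}{n_{k+1}}.
\]
For $p\in\ZZ$ define $H_k(p,\nu)$ by the power series expansion
\begin{equation}\label{H}
\sum_{\nu\ge0}H_k(p,\nu)\xi^\nu=\frac1{(\xi,-q\xi/z_k)_{p+1}},
\end{equation}
with $H_k(p,\nu)=0$ for $\nu<0$. We take $d_k=0$ for $k>m$. To a sequence of
integers $\bp=(p_0,p_1,\dots)$ we attach
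\[
\nu_k=d_k+p_{k-1}-2p_k+p_{k+1},\qquad
w_k(\bd,\bp)=z_k^{p_{k-1}-p_k}q^{\binom{p_k-p_{k-1}+1}2}H_k(p_k,\nu_k),
\]
and we define
\begin{equation}\label{K}
K_j(\bd)=\sum_{\bp}\prod_{k\ge1}w_k(\bd,\bp),\qquad
W_\bd(t)=\frac1{1-xt^2}\sum_{j\in\ZZ}K_j(\bd)t^{-j}.
\end{equation}
The first sum is over all $\bp$ with $p_0=0$ and $p_k=j$ for large $k$. Such a
sequence is determined by the $\nu_k$, and $\sum k\nu_k=\sum kd_k-j$. Hence
$K_j(\bd)$ is a finite sum, which vanishes for $j>\sum kd_k$, and $W_\bd(t)$ is
a Laurent series in $t$.

\begin{Theorem}\label{thm:main}
Let $m\ge1$, $\bd\in\ZZ^m$ and $0<|y|,|z|<1$. Let $(\alpha_n,\beta_n)$ be a
Bailey pair relative to $x=yz/q$ such that
$\sum_n|\alpha_n|C^n|q|^{mn^2/2}<\infty$ for all $C>0$. Then the Laurent series
$W_\bd(t)$ converges for $0<|t|\le1$, and
\begin{multline}\label{main}
\sum_{\substack{\bn\in\ZZ^m\\ n_m+d_m\ge0}}\frac{\Pi_\bd(\bn)}{(q)_{n_1}}
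(q,-z_{m+1})_{n_m+d_m}\beta_{n_m+d_m}\\
=\frac{(-z)_\infty}{(xq)_\infty}\sum_{n\ge0}\frac{(-z_{m+1})_n}{(-z)_n}
(z_1\cdots z_m)^nq^{m\binom n2}W_\bd(q^n)\alpha_n.
\end{multline}
\end{Theorem}

A nonzero term on the left has $n_k\ge0$ if $d_1,\dots,d_{k-1}\ge0$, and also
if $d_k,\dots,d_m\le0$. So the sum runs over $n_1,\dots,n_m\ge0$ unless a
negative shift precedes a positive one.

The next result says when the weight $W_\bd$ is a finite sum. Let
\[
\chi_j(t)=t^{-j}\,\frac{1-(xt^2)^{j+1}}{1-xt^2}\qquad(j\ge0).
\]

\begin{Theorem}\label{thm:finite}
If $\bd\ge0$, then $W_\bd=\sum_{j\ge0}K_j(\bd)\chi_j$, and for $j\ge0$ the sum
defining $K_j(\bd)$ may be restricted to $\bp\ge0$. Conversely, let $y=z=q$,
with $q$ an indeterminate. If some $d_k$ is negative, then $W_\bd$ is not a
rational function of $t$.
\end{Theorem}

For $y=z=q$ we obtain the direct extension of Theorem~\ref{thm:KL}.

\begin{Corollary}\label{cor:kostka}
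Assume \eqref{fcond} and the growth condition of Theorem~\ref{thm:main}. For
every $\bd\ge0$, the left-hand side of \eqref{KL} equals
\[
\frac{(-q)_\infty}{(q)_\infty}\sum_{j\ge0}\kappa_j
\sum_{n\in\ZZ}q^{m\binom{n+1}2-jn}f_n,
\qquad\text{where}\quad
\kappa_j=\sum_{\bp}\prod_{k\ge1}q^{\binom{p_k-p_{k-1}}2}
\qbin{p_k+\nu_k/2}{p_k}_{q^2}.
\]
Here $\bp\ge0$, $p_0=0$, $p_k=j$ for large $k$, and all $\nu_k$ are even and
nonnegative.
\end{Corollary}

Up to a power of $q$, the expression for $\kappa_j$ is the Kirillov--Reshetikhin
formula \cite{KR} for a two-row Kostka polynomial in base $q^2$.

Theorem~\ref{thm:main} has a false theta companion. Define $\widetilde K_j(\bd)$
and $\widetilde W_\bd$ by inserting the factor $(-q/y)^{p_1}$ into the first sum
in \eqref{K}.

\begin{Theorem}\label{thm:false}
Keep the hypotheses of Theorem~\ref{thm:main}, and suppose that $|x|<1$ or
$\bd\ge0$. Then $\widetilde W_\bd(t)$ converges for $0<|t|\le1$, and
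\begin{multline}\label{false}
\sum_{\substack{\bn\in\ZZ^m\\ n_m+d_m\ge0}}
\frac{(-y/q)^{n_1}\Pi_\bd(\bn)}{(-y)_{n_1}}
(q,-z_{m+1})_{n_m+d_m}\beta_{n_m+d_m}\\
=\sum_{n\ge0}\frac{(q,-z_{m+1})_n}{(xq)_{n-1}(-y)_n}
(-xz_2\cdots z_m)^nq^{m\binom n2}\widetilde W_\bd(q^n)\alpha_n.
\end{multline}
The first assertion of Theorem~\ref{thm:finite} also holds for
$\widetilde W_\bd$ and $\widetilde K_j(\bd)$.
\end{Theorem}

The false theta theorem and the dilated theorem of \cite{KL} are special cases
of these results; see Remark~\ref{rem:KL}.

In the second part of the paper we take $\bd\ge0$ with $d_m=0$ and study
\[
\mathscr C_\bd=\sum_{\bn\ge0}\frac{q^{\sum_k\binom{n_k+1}2}}{(q)_{n_1}}
\prod_{k=1}^{m-1}\qbin{n_k+d_k}{n_{k+1}},\qquad
\mathscr S_\bd=\sum_{\bn\ge0}\frac{q^{\sum_kn_k^2}}{(q^2;q^2)_{n_1}}
\prod_{k=1}^{m-1}\qbin{n_k+d_k}{n_{k+1}}_{q^2}.
\]
For $\bd=\be_j$ these are the sum of \cite{CLSXY} and its dilation from
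\cite{KL}. For $y=z$ and $0\le j\le m$, let
\begin{equation}\label{R}
R_j(z;q)=(q/z)^j\sum_{\bp}q^{-p_{m-j}}\prod_{k=1}^m w_k(\bd+\be_{m-j},\bp),
\end{equation}
where now $p_0=p_m=0$, $p_{m+1}=-1$ and $p_1,\dots,p_{m-1}\ge0$. This is again a
finite sum. For $z=q$ it has the form of the fermionic formula for
level-restricted Kostka polynomials \cite{SS}.

\begin{Theorem}\label{thm:sums}
We have
\begin{align}
\mathscr C_\bd&=\frac{(-q)_\infty}{(q)_\infty}\sum_{j=0}^mR_j(q;q)\,
(q^{j+1},q^{m+1-j},q^{m+2};q^{m+2})_\infty,\label{C}\\
\mathscr S_\bd&=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{j=0}^mR_j(q;q^2)
\sum_{i=0}^j(q^{m+1-2i},q^{m+3+2i},q^{2m+4};q^{2m+4})_\infty.\label{S}
\end{align}
\end{Theorem}

Several shifts can still give a single product. For instance, if $m=2k\ge4$,
then
\begin{equation}\label{example}
\mathscr C_{\be_1+\be_k}=(1+q)\frac{(-q)_\infty}{(q)_\infty}
(q^k,q^{k+2},q^{2k+2};q^{2k+2})_\infty.
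\end{equation}
Our last theorem lists all such cases.

\begin{Theorem}\label{thm:products}
The series $\mathscr C_\bd$ is a polynomial in $q$ times one of the products
$\mathscr C_{\be_j}$ in the following cases:
\begin{enumerate}
\item[(i)] $d_1+\dots+d_{m-1}\le1$;
\item[(ii)] $m=2$;
\item[(iii)] $m=4$ and $d_1+d_3$ is odd;
\item[(iv)] $m$ is even and $\bd=\be_{m/2}+\be_1$ or $\bd=\be_{m/2}+\be_{m-1}$.
\end{enumerate}
In every other case $\mathscr C_\bd$ has infinitely many zeros in $|q|<1$. The
series $\mathscr S_\bd$ has infinitely many zeros in $|q|<1$ whenever $\bd\ne0$.
\end{Theorem}

A series with infinitely many zeros in the disc cannot be a rational function
times $\prod_{n\ge1}(1-q^n)^{a_n}$ with $a_n$ periodic, or even of
subexponential growth. Kanade and Lovejoy remarked that their series
$\mathscr S_{m,a}=\mathscr S_{\be_{m-a}}$ do not seem to be infinite products for
$0<a<m$. Theorem~\ref{thm:products} proves this.

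The idea of the proofs is that a shift in position $k$ acts on the weight
$W_\bd$ as a $q$-difference operator $M_k$, and that the two $q$-Pascal rules
force the $M_k$ to satisfy a deformation of the quantum $Q$-system of type
$A_1$. The undeformed system, its realization by difference operators, and the
constant term method that extracts fermionic formulas from it are due to
Di~Francesco and Kedem \cite{DK1,DK2}. Related operators of Koornwinder type
appear in \cite{DK3}. Lemma~\ref{lem:fermionic} below adapts their method.

Section~\ref{sec:bailey} contains the facts about Bailey pairs that we use.
Theorems~\ref{thm:main} and~\ref{thm:false} are proved together in
Section~\ref{sec:main}, Theorem~\ref{thm:finite} in Section~\ref{sec:finite},
and Theorems~\ref{thm:sums} and~\ref{thm:products} in Section~\ref{sec:products}.

\section{Bailey pairs}\label{sec:bailey}

Two sequences form a Bailey pair relative to $x$ if
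\begin{equation}\label{pair}
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(xq)_{n+r}}\qquad(n\ge0).
\end{equation}
The unit pair \cite{And} is given by $\beta^0_n=\delta_{n,0}$, $\alpha^0_0=1$ and
\begin{equation}\label{unit}
\alpha^0_n=(-1)^nq^{\binom n2}(1-xq^{2n})\frac{(xq)_{n-1}}{(q)_n}\qquad(n\ge1).
\end{equation}
Products will come from Jacobi's identity
\begin{equation}\label{jtp}
\sum_{n\in\ZZ}(-1)^nq^{\ell\binom n2+in}=(q^i,q^{\ell-i},q^\ell;q^\ell)_\infty.
\end{equation}
For $u\ne0$ write
\[
\bar u=\frac{xq}u,\qquad
\lambda_r^u=\frac{(-u)_r}{(-\bar u)_r}\,\bar u^rq^{\binom r2}.
\]
Thus $\bar z_k=z_{k+1}$. When one of its parameters tends to infinity, the
Bailey lemma amounts to the following summation.

\begin{Lemma}[\cite{And}]\label{lem:bailey}
For generic $x,u$ and integers $r\le N$,
\begin{equation}\label{bailey}
\sum_{n=r}^N\frac{(-u)_n\bar u^nq^{\binom n2}}{(q)_{N-n}(q)_{n-r}(xq)_{n+r}}
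=\lambda_r^u\,\frac{(-\bar u)_N}{(q)_{N-r}(xq)_{N+r}}.
\end{equation}
\end{Lemma}

Negative $r$ causes no difficulty: replacing $n,N$ by $n+r,N+r$ reduces
\eqref{bailey} to the case $r=0$ with parameters $xq^{2r}$ and $uq^r$.

To avoid boundary terms we introduce an auxiliary parameter $c$, which will
finally be set equal to $q$. For now $c,y,z$ are generic. Put
\[
\cbin Nn=\frac{(cq^n)_{N-n}}{(q)_{N-n}}\quad(N\ge n),\qquad
\phi_r^u(N)=\frac{(c,-u)_N}{(q)_{N-r}(xq)_{N+r}}\quad(N\ge r),
\]
both being $0$ for the remaining integers $N$. At $c=q$ the first of these is
\eqref{qbin}. On functions $F\colon\ZZ\to\mathbb C$ with support bounded below,
define the invertible operators
\[
(SF)(N)=F(N+1),\qquad (XF)(N)=q^NF(N),\qquad
(T_uF)(N)=\sum_nu^nq^{\binom n2}\cbin NnF(n).
\]
Then \eqref{bailey} says that
\begin{equation}\label{eigen}
T_{\bar u}\phi_r^u=\lambda_r^u\phi_r^{\bar u}.
\end{equation}

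\begin{Lemma}\label{lem:pascal}
We have $T_uST_u^{-1}=u^{-1}X^{-1}(S-1)$ and $T_u^{-1}ST_u=X(c/q+uS)$.
\end{Lemma}

\begin{proof}
The definition gives the two $q$-Pascal rules
\[
\cbin{N+1}n=\cbin Nn+q^{N+1-n}\cbin N{n-1}=cq^{n-1}\cbin Nn+\cbin N{n-1}.
\]
They translate into $ST_u=T_u+uXT_uS$ and $ST_u=T_uX(c/q+uS)$.
\end{proof}

The next lemma takes over the role that Lovejoy's index-shifting lemma
\cite{Lo} plays in \cite{KL}. Write $t^*=1/(xt)$ and
\[
a^u(t)=\frac{(1-ct/q)(1+ut/q)}{(1-xt^2/q)(1-xt^2)}.
\]

\begin{Lemma}\label{lem:three}
For $r\in\ZZ$ and $t=q^r$,
\[
S\phi_r^u=a^u(t)\phi_{r-1}^u+\bigl(1-a^u(t)-a^u(t^*)\bigr)\phi_r^u
+a^u(t^*)\phi_{r+1}^u.
\]
\end{Lemma}

\begin{proof}
Evaluate at $N$, put $s=q^N$, and remove the factor
$(c,-u)_N/\bigl((q)_{N+1-r}(xq)_{N+1+r}\bigr)$. What remains is
\begin{multline*}
(1-cs)(1+us)=a^u(t)(1-xts)(1-xqts)\\
+\bigl(1-a^u(t)-a^u(t^*)\bigr)(1-qs/t)(1-xqts)+a^u(t^*)(1-s/t)(1-qs/t).
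\end{multline*}
Both sides are quadratic in $s$, and they agree at $s=0$, $t/q$ and $t^*/q$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:false}}\label{sec:main}

Let $(b,b')$ be either $(y,-c)$ or $(-c,y)$, and put $\sigma=b/y$. The first
choice leads to Theorem~\ref{thm:main} and the second to
Theorem~\ref{thm:false}. For $k\ge0$ let
\begin{equation}\label{g}
g_r^{(k)}=\frac{\lambda_r^b}{\lambda_r^y}\,
\lambda_r^{z_2}\cdots\lambda_r^{z_{k+1}}
=\frac{(-b,-z_{k+1})_r}{(-\bar b,-y)_r}
\Bigl(\frac{z_1\cdots z_k}\sigma\Bigr)^rq^{k\binom r2}.
\end{equation}
We have $\lambda^u_{r+1}/\lambda^u_r=\rho(q^r)$ with
$\rho(t)=\bar ut(1+ut)/(1+\bar ut)$, and this function satisfies
\begin{equation}\label{rho}
\rho(t)\rho(t^*/q)=1,\qquad \rho(t/q)=1\ \text{ if } xt^2=q.
\end{equation}
Hence $g^{(k)}_{r+1}/g^{(k)}_r=\rho_k(q^r)$ for a rational function $\rho_k$
that also satisfies \eqref{rho}. Set
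\begin{gather}
A_k(t)=\frac{a^{z_{k+1}}(t)}{\rho_k(t/q)}
=\frac{\sigma q^kt^{-k}}{z_1\cdots z_k}\cdot
\frac{(1+b't/q)(1+\bar bt/q)}{(1-xt^2/q)(1-xt^2)},\label{A}\\
B_k(t)=1-a^{z_{k+1}}(t)-a^{z_{k+1}}(t^*).\notag
\end{gather}
With $(Df)(t)=f(qt)$, define
\[
E_k=A_k(t)D^{-1},\qquad M_k=A_k(t)D^{-1}+B_k(t)+A_k(t^*)D.
\]

These operators act on $\cA((t))$, where
$\cA=\ZZ[q^{\pm1},c^{\pm1},y^{\pm1},z^{\pm1}]$. Say that an operator
\emph{raises orders by $s$} if it maps $t^i\cA[[t]]$ into $t^{i+s}\cA[[t]]$ for
all $i$. The operator $E_k$ maps $t^i\cA[[t]]$ bijectively onto
$t^{i-k}\cA[[t]]$. Since $B_k(t)$ and $A_k(t^*)$ are $O(t)$,
\begin{equation}\label{order}
M_k-E_k\ \text{ raises orders by }1.
\end{equation}
So $M_k$ is invertible, and $M_k^{-1}$ raises orders by $k$. For $\bd\in\ZZ^m$ we
may therefore define
\[
P_\bd=M_m^{d_m}\cdots M_2^{d_2}M_1^{d_1}1.
\]
Call $f$ a \emph{symmetric polynomial} if it is a Laurent polynomial with
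$f(t^*)=f(t)$. The $\chi_j$ form a basis of the symmetric polynomials.

\begin{Lemma}\label{lem:Q}
Each $M_k$ preserves the symmetric polynomials, and $M_01=\sigma$. For $k\ge1$,
\begin{equation}\label{Q}
M_{k-1}M_k=qM_kM_{k-1},\qquad
M_{k+1}M_{k-1}=\frac{z_k}{qz_{k+1}}(M_k-1)\Bigl(M_k+\frac c{z_k}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
It is enough to treat generic parameters. Let $f$ be a symmetric polynomial.
Then $M_kf$ is a rational function invariant under $t\mapsto t^*$. Its finite
nonzero poles are at most simple and satisfy $xt^2\in\{1,q,1/q\}$. An invariant
function has even order at the fixed points $xt^2=1$, so these are not poles. If
$xt^2=q$, then $f(t/q)=f(t^*)=f(t)$, and the residues of $A_k$ and $B_k$ cancel
by \eqref{rho}. The case $xt^2=1/q$ follows by invariance. Thus $M_kf$ is a
symmetric polynomial. In particular $M_01=\sigma+O(t)$ is constant.

Now regard $\psi_r^{(k)}(N)=\phi_r^{z_{k+1}}(N)/g_r^{(k)}$ as a function
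$\psi^{(k)}$ of $N$ and $t=q^r$. By \eqref{rho} we have
$A_k(t^*)=a^{z_{k+1}}(t^*)\rho_k(t)$. So \eqref{eigen} and
Lemma~\ref{lem:three} become
\begin{equation}\label{psi}
T_{z_k}\psi^{(k)}=\psi^{(k-1)},\qquad S\psi^{(k)}=M_k\psi^{(k)}.
\end{equation}
Operators in $N$ commute with operators in $t$. Hence Lemma~\ref{lem:pascal}
gives $M_{k\pm1}\psi^{(k)}=S_\pm\psi^{(k)}$, where
\[
S_+=T_{z_{k+1}}ST_{z_{k+1}}^{-1}=z_{k+1}^{-1}X^{-1}(S-1),\qquad
S_-=T_{z_k}^{-1}ST_{z_k}=X(c/q+z_kS).
\]
Here $k\ge0$ for $S_+$ and $k\ge1$ for $S_-$. Using $SX=qXS$ we find
\begin{gather*}
M_kM_{k+1}\psi^{(k)}=S_+S\psi^{(k)}=qSS_+\psi^{(k)}=qM_{k+1}M_k\psi^{(k)},\\
M_{k+1}M_{k-1}\psi^{(k)}=S_-S_+\psi^{(k)}
=\frac{(c+z_kS)(S-1)}{qz_{k+1}}\psi^{(k)}
=\frac{(c+z_kM_k)(M_k-1)}{qz_{k+1}}\psi^{(k)}.
\end{gather*}
The functions $\psi_r^{(k)}$, $r\in\ZZ$, are linearly independent. So in each
line, the operators in $t$ at the two ends have the same coefficients at every
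$t=q^r$. These coefficients are rational in $t$, and \eqref{Q} follows.
\end{proof}

We next identify $P_\bd$ with the weight produced by the multisum. Let
\[
\Gamma_r(c,y,z)=\sum_{n\in\ZZ}\frac{\bar b^nq^{\binom n2}}{(-b')_n}
\bigl(S^{d_1}T_{z_2}S^{d_2}\cdots T_{z_m}S^{d_m}\phi_r^{z_{m+1}}\bigr)(n).
\]
Written out, this is
\begin{equation}\label{Gamma}
\Gamma_r(c,y,z)=\sum_{\bn\in\ZZ^m}\frac{\sigma^{-n_1}}{(-b')_{n_1}}\,
\phi_r^{z_{m+1}}(n_m+d_m)\prod_{k=1}^mz_k^{n_k}q^{\binom{n_k}2}
\prod_{k=1}^{m-1}\cbin{n_k+d_k}{n_{k+1}}.
\end{equation}

\begin{Lemma}\label{lem:kernel}
Let $c,y,z$ be nonzero complex numbers with $|b'|,|\bar b|,|yz|<1$. Then
$P_\bd(t)$ converges for $0<|t|\le1$, and for $r\ge0$,
\begin{equation}\label{kernel}
\Gamma_r(c,y,z)=\frac{(-\bar b)_\infty}{(xq)_\infty}\,g_r^{(m)}P_\bd(q^r).
\end{equation}
\end{Lemma}

\begin{proof}
Multiplying $c,y,z$ by $t$ multiplies $b,b',\bar b$ by $t$ and $x$ by $t^2$.
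Define
\[
V_\bd(t)=\frac{(xqt^2)_\infty}{(-\bar bt)_\infty}\,\Gamma_0(ct,yt,zt).
\]
A nonzero term of \eqref{Gamma} has
\begin{equation}\label{lower}
n_k\ge r-|d_1|-\dots-|d_m|\qquad(1\le k\le m).
\end{equation}
Each term of $V_\bd(t)$ is $\prod_k(z_kt)^{n_k}q^{\binom{n_k}2}$ times a
function that is holomorphic for $|b't|,|\bar bt|<1$, including $t=0$, and is
locally bounded uniformly in $\bn$. Hence $V_\bd$ is holomorphic in $(t,c,y,z)$
on this region, apart from a possible pole at $t=0$.

Replace each $n_k$ in \eqref{Gamma} by $n_k+r$. Since $(c,-y)_r=(-b,-b')_r$, we
obtain
\begin{equation}\label{shift}
\Gamma_r(c,y,z)=g_r^{(m)}\frac{(-\bar b)_r}{(xq)_{2r}}\Gamma_0(cq^r,yq^r,zq^r)
=\frac{(-\bar b)_\infty}{(xq)_\infty}\,g_r^{(m)}V_\bd(q^r).
\end{equation}
It remains to show that the Laurent expansion of $V_\bd$ is $P_\bd$. By
continuity we may take the parameters generic. From \eqref{shift} and
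\eqref{psi} we get
\[
V_{\bd+\be_m}=M_mV_\bd,\qquad
V_{(d_1,\dots,d_{m-1},0)}=V_{(d_1,\dots,d_{m-1})}\quad(m\ge2),
\]
and \eqref{bailey} with $u=b$ and $N\to\infty$ gives $V_{(0)}=1$. These
relations hold at $t=q^r$ for all large $r$, and hence as identities of Laurent
series. As $M_m$ is invertible, induction on $m$ gives $V_\bd=P_\bd$.
\end{proof}

The third lemma computes $P_\bd$. In it, $H_k$ is defined by \eqref{H} with
$-c\xi/z_k$ in place of $-q\xi/z_k$.

\begin{Lemma}\label{lem:fermionic}
For $\bd\in\ZZ^m$ and $j\in\ZZ$,
\[
[t^{-j}](1-xt^2)P_\bd(t)=\sum_\bp\sigma^{p_1}\prod_{k\ge1}w_k(\bd,\bp),
\]
where $p_0=0$ and $p_k=j$ for large $k$. If $\bd\ge0$ and $j\ge0$, the sum may be
restricted to $\bp\ge0$.
\end{Lemma}

\begin{proof}
Let $\cL f=[t]f-x[t^{-1}]f$. This functional vanishes on symmetric polynomials,
and
\begin{equation}\label{L}
\cL(t^{j+1}f)=[t^{-j}](1-xt^2)f.
\end{equation}
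For $k\ge0$ and $p,p'\in\ZZ$ put
\[
Q_k(p,p')=z_{k+1}^{-p-1}q^{-\binom{p+1}2}\,
M_{k+1}^{-p-1}M_k^{p'+1}\,M_k^{d_k}\cdots M_1^{d_1}1.
\]

\emph{Step 1: a recursion in $k$.} Let $k\ge1$ and write $U=M_k$, $Y=M_{k-1}$.
Power series in $U^{-1}$ converge $t$-adically, and $Yf(U)=f(qU)Y$. The second
relation in \eqref{Q} gives the case $h=1$ of
\[
M_{k+1}^{-h}=\Bigl(\frac{z_{k+1}}{z_k}\Bigr)^h
\frac{q^{-h^2}U^{-2h}}{(q^{-h}U^{-1},-cq^{-h}U^{-1}/z_k)_h}\,Y^h.
\]
For any $h\in\ZZ$, the right-hand side for $h$ times that for $1$ equals that
for $h+1$. So the formula holds for all $h\in\ZZ$. Expanding by \eqref{H}, we
obtain for $g\in\ZZ$
\[
M_{k+1}^{-h}U^g=\Bigl(\frac{z_{k+1}}{z_k}\Bigr)^h\sum_{\nu\ge0}
q^{h(g-h-\nu)}H_k(h-1,\nu)\,U^{g-2h-\nu}Y^h.
\]
Take $h=p_k+1$ and $g=p_{k+1}+1+d_k$, and write $g-2h-\nu=-p_{k-1}-1$. Then
$\nu=\nu_k$ and
\[
h(g-h-\nu)=(p_k+1)(p_k-p_{k-1})
=\binom{p_k+1}2-\binom{p_{k-1}+1}2+\binom{p_k-p_{k-1}+1}2.
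\]
Therefore
\begin{equation}\label{descent}
Q_k(p_k,p_{k+1})=\sum_{p_{k-1}\in\ZZ}w_k(\bd,\bp)\,Q_{k-1}(p_{k-1},p_k).
\end{equation}

\emph{Step 2: the case $k=0$.} The series $M_1^{-p-1}1$ is a symmetric
polynomial if $p<0$, equals $zt/\sigma+O(t^2)$ if $p=0$, and is $O(t^2)$ if
$p>0$. Since $M_01=\sigma$,
\begin{equation}\label{bottom}
\cL Q_0(p_0,p_1)=\sigma^{p_1}\delta_{p_0,0}.
\end{equation}

\emph{Step 3: large $k$.} From $E_{k+1}=(q/z_{k+1})t^{-1}E_k$ and $tE_k=qE_kt$
we get
\[
E_{k+1}^{-h}E_k^h=z_{k+1}^hq^{\binom h2}t^h\qquad(h\in\ZZ).
\]
By \eqref{order}, $M_{k+1}^{-h}M_k^h-E_{k+1}^{-h}E_k^h$ raises orders by $h+k+1$.
Thus $Q_k(j,j)\to t^{j+1}P_\bd$ as $k\to\infty$. Apply $\cL$ to $Q_k(j,j)$ for
large $k$, iterate \eqref{descent}, and use \eqref{L} and \eqref{bottom}. This
gives the stated formula.

\emph{Step 4: nonnegative shifts.} If $\bd\ge0$ and $p_{k-1}<0\le p_k$, then
$Q_{k-1}(p_{k-1},p_k)$ involves only nonnegative powers of the $M_i$. It is
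therefore a symmetric polynomial, and $\cL$ kills it. So when $j\ge0$ we may
discard the terms with $p_{k-1}<0$ at each application of \eqref{descent}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:false}]
Set $c=q$. By Lemma~\ref{lem:fermionic}, $P_\bd=W_\bd$ if $b=y$, and
$P_\bd=\widetilde W_\bd$ if $b=-q$. In the first case $(b',\bar b)=(-q,z)$, and
in the second $(b',\bar b)=(y,-x)$. So Lemma~\ref{lem:kernel} applies, provided
that $|x|<1$ in the second case. If $\bd\ge0$, then $P_\bd$ is a Laurent
polynomial, and \eqref{kernel} extends to all $0<|y|,|z|<1$ by analytic
continuation.

Multiply \eqref{kernel} by $\alpha_r$ and sum over $r\ge0$. By \eqref{lower},
the absolute values of the terms of \eqref{Gamma} have sum $O(C^r|q|^{mr^2/2})$
for some $C$, so the summations may be interchanged. By \eqref{pair},
\[
\sum_{r\ge0}\alpha_r\phi_r^{z_{m+1}}(N)=(q,-z_{m+1})_N\beta_N\qquad(N\ge0),
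\]
and this sum vanishes for $N<0$. Together with \eqref{g}, this yields
\eqref{main} and \eqref{false}.

Finally, if $\bd\ge0$, then $P_\bd$ is a symmetric polynomial by
Lemma~\ref{lem:Q}. The coefficient of $\chi_j$ in it is $[t^{-j}](1-xt^2)P_\bd$.
So Lemma~\ref{lem:fermionic} gives the last assertion of
Theorem~\ref{thm:false}, as well as the first assertion of
Theorem~\ref{thm:finite}.
\end{proof}

\section{Proof of Theorem \ref{thm:finite} and applications}\label{sec:finite}

From now on $c=q$ and $b=y$, so that $W_\bd=M_m^{d_m}\cdots M_1^{d_1}1$. When
$y=z=q$, the operators simplify to
\begin{equation}\label{Msimple}
M_k=\frac1{1-qt^2}\bigl(t^{-k}D^{-1}-q^{k+1}t^{k+2}D\bigr)
=\frac{t^{-k}}{1-qt^2}(1-t^{k+1}D)(1+t^{k+1}D)D^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Only the converse remains. Let $\mathbb K=\mathbb Q(q)$ and
$F_k=M_k^{d_k}\cdots M_1^{d_1}1$, and suppose that $F_m=W_\bd$ is rational.

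\emph{Step 1: every $F_k$ is rational.} The ring $\cD=\mathbb K(t)[D^{\pm1}]$ of
$q$-difference operators acts on $\mathbb K((t))/\mathbb K(t)$. Let $v_k$ be the
class of $F_k$. If a $\cD$-module is one-dimensional over $\mathbb K(t)$, with
basis $v$ and $Dv=\rho v$, call the order of $\rho$ at $t=0$ its slope. This
does not depend on $v$. For nonzero $A,B\in\cD$ there is an exact sequence
\[
0\to\cD/\cD A\to\cD/\cD AB\to\cD/\cD B\to0.
\]
So by \eqref{Msimple}, for $s\ge1$ the module $\cD/\cD M_k^s$ has a composition
series whose factors are one-dimensional of slope $-k-1$.

We claim that $\cD v_k$ has a composition series whose factors are
one-dimensional of slopes at least $-k-1$. Indeed $v_0=0$. If $d_k\ge0$, then
$\cD v_k\subseteq\cD v_{k-1}$. If $d_k<0$, then $\cD v_k/\cD v_{k-1}$ is a
quotient of $\cD/\cD M_k^{-d_k}$. The claim follows by induction.

Now suppose that $v_k=0$. If $d_k\le0$, then $v_{k-1}=M_k^{-d_k}v_k=0$. If
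$d_k>0$, then $\cD v_{k-1}$ is a quotient of $\cD/\cD M_k^{d_k}$. Its slopes are
then all equal to $-k-1$, and all at least $-k$, so again $v_{k-1}=0$. Since
$v_m=0$, every $v_k$ vanishes.

\emph{Step 2: no $d_k$ is negative.} Otherwise take the least $k$ with $d_k<0$.
Then $F_{k-1}$ is a Laurent polynomial, and $f=M_k^{-1}F_{k-1}=M_k^{-d_k-1}F_k$
is a rational function satisfying
\[
t^{-k}f(t/q)-q^{k+1}t^{k+2}f(qt)=(1-qt^2)F_{k-1}(t).
\]
If $t_0\ne0$ were a pole of $f$, then so would be $q^2t_0,q^4t_0,\dots$. Hence
$f$ is a Laurent polynomial. Its coefficients lie in $\ZZ[q^{\pm1}]$, so we may
put $q=1$. Then $M_i$ becomes multiplication by
$\chi_i=t^{-i}+t^{2-i}+\dots+t^i$, and we get
$\chi_kf=\prod_{i<k}\chi_i^{d_i}$. At a primitive $(2k+2)$th root of unity the
left-hand side vanishes and the right-hand side does not. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kostka}]
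For $y=z=q$ the right-hand side of \eqref{H} is $1/(\xi^2;q^2)_{p+1}$. So
$K_j(\bd)=\kappa_j$ for $j\ge0$, by Theorem~\ref{thm:finite} and the $q$-binomial
theorem. By \eqref{fcond},
\[
(1-q)\chi_j(q^n)\alpha_n=q^{-jn}f_n+q^{j(n+1)}f_{-n-1}.
\]
Insert this in \eqref{main} and replace $n$ by $-n-1$ in the second term.
\end{proof}

\begin{Remark}\label{rem:KL}
Let $y=z$ and $v=q/z$. For $\bd=\be_k$ and $0\le j\le k$, exactly one $\bp\ge0$
contributes to $K_j$. It vanishes up to index $k-j$ and then rises in unit steps
to $j$. Thus
\begin{equation}\label{single}
W_{\be_k}=v^k\chi_k+(1-v)\sum_{j=0}^{k-1}v^j\chi_j.
\end{equation}
For $z=q$ this gives Theorem~\ref{thm:KL}. For $z=q^{1/2}$, the difference
$W_{\be_{k+1}}-W_{\be_k}=v^{k+1}(\chi_{k+1}-\chi_k)$ gives
\cite[Theorem 1.6]{KL}.

Likewise, for $z=q$ we have $\widetilde W_0=1$ and $\widetilde W_{\be_k}=-\chi_k$
for $k\ge1$. In the latter case the left-hand side of \eqref{false} has a single
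term outside $\bn\ge0$. It occurs at $\bn=-\be_1-\dots-\be_k$ and equals
$-2\beta_0$. Moving it to the right gives \cite[Theorem 1.3]{KL}.
\end{Remark}

\section{Proofs of Theorems \ref{thm:sums} and \ref{thm:products}}
\label{sec:products}

In this section $y=z$ and $\bd\ge0$. We begin by reducing $W_\bd$ modulo the
image of $M_{m+1}$.

\begin{Lemma}\label{lem:level}
There is a symmetric polynomial $f$, with coefficients in
$\ZZ[q^{\pm1},z^{\pm1}]$, such that
\[
W_\bd=\sum_{j=0}^mR_j(z;q)\chi_j+M_{m+1}f.
\]
\end{Lemma}

\begin{proof}
The lowest term of the symmetric polynomial $M_{m+1}\chi_s$ is a unit times
$t^{-m-1-s}$. So there is a unique such expression with some coefficients $r_j$
in place of the $R_j$. Fix $j$, put $i=m-j$, and consider the functional
$J=\cL M_iM_{m+1}^{-1}$. It kills $M_{m+1}f$.

For $0\le l\le m$, the series $h=M_{m+1}^{-1}\chi_l$ is $O(t)$. So by
\eqref{order} we have, modulo $t^2$,
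\[
M_ih\equiv E_ih=(zt/q)^{j+1}E_{m+1}h\equiv(zt/q)^{j+1}\chi_l.
\]
By \eqref{L}, $J\chi_l=(z/q)^{j+1}\delta_{j,l}$. Hence $JW_\bd=(z/q)^{j+1}r_j$.

On the other hand, $JW_\bd=z\,\cL M_iQ_m(0,-1)$. Apply \eqref{descent} for
$k=m,\dots,i+1$. The first relation in \eqref{Q} gives
\[
M_iQ_i(p_i,p_{i+1})=q^{-p_i-1}Q_i'(p_i,p_{i+1}),
\]
where $Q'_i$ is $Q_i$ with $\bd$ replaced by $\bd+\be_i$; for $i=0$ this uses
$M_01=1$. Continue with \eqref{descent} for $k=i,\dots,1$, and finish with
\eqref{bottom}. Since $\cL M_i$ also kills symmetric polynomials, negative
values of $p_{k-1}$ may be discarded throughout, as in Step~4 of the proof of
Lemma~\ref{lem:fermionic}. We arrive at
\[
JW_\bd=\frac zq\sum_\bp q^{-p_i}\prod_{k=1}^mw_k(\bd+\be_i,\bp),
\]
with $\bp$ as in \eqref{R}. Therefore $r_j=R_j(z;q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
For a symmetric polynomial $f$, let
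\[
\Lambda(f)=\frac{(-z)_\infty}{(z^2)_\infty}
\sum_{n\ge0}z^{(m+1)n}q^{(m+1)\binom n2}\alpha_n^0f(q^n).
\]
By \eqref{unit} and Lemma~\ref{lem:bailey}, the sequences
$\alpha_n=z^nq^{\binom n2}\alpha^0_n$ and $\beta_n=1/(q,-z)_n$ form a Bailey
pair. For this pair Theorem~\ref{thm:main} reads
\begin{equation}\label{Lambda}
\sum_{\bn\ge0}\frac{\Pi_\bd(\bn)}{(q)_{n_1}}=\Lambda(W_\bd).
\end{equation}

Next apply Theorem~\ref{thm:main} to the unit pair itself, with $m+1$ variables
and shifts $(s,0,\dots,0,1)$, where $s\ge0$. The left-hand side is zero, so
$\Lambda(M_{m+1}M_1^s1)=0$. The $M_1^s1$ span the symmetric polynomials. By
Lemma~\ref{lem:level}, the sum \eqref{Lambda} therefore equals
$\sum_{j=0}^mR_j(z;q)\Lambda(\chi_j)$.

For $z=q$ we have
\[
\Lambda(\chi_j)=\frac{(-q)_\infty}{(q)_\infty}
\sum_{n\in\ZZ}(-1)^nq^{(m+2)\binom{n+1}2-(j+1)n},
\]
and \eqref{C} follows from \eqref{jtp}. For $z=q^{1/2}$ we have $x=1$ and
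$\alpha_n^0=(-1)^nq^{\binom n2}(1+q^n)$ for $n\ge1$. After $q\mapsto q^2$,
\[
\Lambda(\chi_j)=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}
\sum_{s\in\{-j,2-j,\dots,j\}}\ \sum_{n\in\ZZ}(-1)^nq^{(m+2)n^2+(2s-1)n}.
\]
The numbers $|2s-1|$ run once through $1,3,\dots,2j+1$, so \eqref{jtp} gives
\eqref{S}.
\end{proof}

For example, \eqref{Msimple} gives $M_kM_11=\chi_{k-1}+q\chi_{k+1}$. When
$m=2k$, the products with $j=k\pm1$ in \eqref{C} coincide, and we obtain
\eqref{example}.

For Theorem~\ref{thm:products} we need a criterion for a combination of theta
functions to have zeros. Fix $\ell\ge3$, and for $1\le i\le\ell/2$ put
\[
\theta_i(q)=(q^i,q^{\ell-i},q^\ell;q^\ell)_\infty,\qquad
h_i=\frac{(\ell-2i)^2}{8\ell}.
\]

\begin{Lemma}\label{lem:zeros}
Let $c_i(q)$ be Laurent polynomials. Suppose that there are $i,i'$ with
$c_ic_{i'}\ne0$ and $h_i-h_{i'}\notin\ZZ$. Then $f=\sum_kc_k\theta_k$ has
infinitely many zeros in $0<|q|<1$.
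\end{Lemma}

\begin{proof}
Write $q^h=\exp(2\pi\mathrm ih\tau)$. By \eqref{jtp},
\[
\Theta_k(\tau)=q^{h_k}\theta_k(q)
=\sum_{n\in\ZZ}(-1)^nq^{(2\ell n+2k-\ell)^2/(8\ell)}.
\]
These unary theta series are holomorphic modular forms of weight $1/2$, with a
common multiplier system, on a subgroup $G$ of finite index in
$\mathrm{SL}_2(\ZZ)$; see \cite[Section 2]{Sh}. They are linearly independent
because the $h_k$ are distinct. We have $f=\sum_kC_k(\tau)\Theta_k(\tau)$, where
$C_k(\tau)=q^{-h_k}c_k(q)$ is entire.

Suppose that $f$ has finitely many zeros. Given $\xi\in\mathbb Q$, choose a
parabolic $\gamma\in G$ fixing $\xi$. Then $\gamma^n\tau\to\xi$ locally uniformly
on the upper half-plane. By modularity, $\sum_kC_k(\gamma^n\tau)\Theta_k(\tau)$
is the value of $f$ at $\gamma^n\tau$ times a nowhere vanishing factor. For
large $n$ it therefore has no zero on a given compact set. By Hurwitz's theorem,
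the limit $\sum_kC_k(\xi)\Theta_k$ either has no zeros or vanishes identically.

The zero-free forms in the span of the $\Theta_k$ lie on finitely many lines
through the origin. Indeed, the order at each cusp takes finitely many values on
a finite-dimensional space, and two zero-free forms with the same orders at all
cusps have a constant quotient. So the vector $(C_k(\xi))_k$ lies on one fixed
line for infinitely many $\xi\in[0,1]$, and hence for all $\xi\in\mathbb C$. Thus
$C_i/C_{i'}$ is a nonzero constant. But $\tau\mapsto\tau+1$ multiplies this
quotient by $\exp(2\pi\mathrm i(h_{i'}-h_i))\ne1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
\emph{Step 1: the coefficients at $q=1$.} For $z=q=1$, Lemma~\ref{lem:level} says
that
\[
\prod_{k=1}^{m-1}\chi_k^{d_k}\equiv\sum_{j=0}^mR_j(1;1)\chi_j\pmod{\chi_{m+1}}.
\]
The Clebsch--Gordan rule and the congruence $\chi_{m+1+s}\equiv-\chi_{m+1-s}$
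give the familiar fusion rule
\begin{equation}\label{fusion}
\chi_i\chi_k\equiv\chi_{|i-k|}+\chi_{|i-k|+2}+\dots+\chi_{\min(i+k,\,2m-i-k)}
\qquad(0\le i,k\le m),
\end{equation}
which has $1+\min(i,k,m-i,m-k)$ terms. So $R_j(1;1)\ge0$. Let
$I=\{j:R_j(1;1)>0\}$ and $s=d_1+\dots+d_{m-1}$.

Replacing $i$ by $i+2$ changes the first index in \eqref{fusion} by at most $2$.
By induction on $s$, the set $I$ is therefore a nonempty progression with
difference $2$. If $m\ge3$, every pair $\{i,i+2\}\subseteq[0,m]$ meets $[1,m-1]$,
and another induction gives
\begin{equation}\label{two}
|I|\ge2\qquad\text{if $m\ge3$ and $s\ge2$}.
\end{equation}

\emph{Step 2: a criterion for $\mathscr C_\bd$.} The Laurent polynomial
$R_j(q;q)$ has nonnegative coefficients, so it is nonzero exactly when $j\in I$.
In \eqref{C} the products for $j$ and $m-j$ are equal, and their coefficients
cannot cancel. Take $\ell=m+2$. The exponents $h$ attached to $j$ and $j+2$
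differ by
\[
\frac{(m-2j)^2-(m-2j-4)^2}{8(m+2)}=\frac{m-2j-2}{m+2}.
\]
For $0\le j\le m-2$ this is an integer only if $j=m/2-1$. By
Lemma~\ref{lem:zeros}, $\mathscr C_\bd$ has infinitely many zeros unless
\begin{equation}\label{criterion}
|I|=1\qquad\text{or}\qquad I=\{m/2-1,\,m/2+1\}.
\end{equation}
If \eqref{criterion} holds, only one product occurs in \eqref{C}. Its
coefficient is a polynomial because $\mathscr C_\bd$ is a power series.

\emph{Step 3: solving \eqref{criterion}.} The condition holds if $s\le1$ or
$m=2$. Let $m\ge3$ and $s\ge2$. By \eqref{two}, we need $m$ even and
$I=\{m/2\pm1\}$. For $m=4$ this happens exactly when the elements of $I$ are odd,
which is case (iii).

Let $m\ge6$, $0\le i\le m$ and $1\le k\le m-1$. All indices on the right of
\eqref{fusion} lie in $\{m/2\pm1\}$ exactly when
\[
k\in\{1,m-1\},\ i=\tfrac m2;\qquad\text{or}\quad
k=\tfrac m2,\ i\in\{1,m-1\};\qquad\text{or}\quad
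k=\tfrac m2\pm1,\ i\in\{0,m\}.
\]
For $s=2$ this is case (iv). For $s\ge3$, the product of the first $s-1$ factors
contains some $\chi_i$ together with $\chi_{i+2}$, by \eqref{two}. No $k$ in the
list admits both $i$ and $i+2$, so \eqref{criterion} fails.

\emph{Step 4: the series $\mathscr S_\bd$.} Let $\bd\ne0$, so that $m\ge2$.
Denote the $i$th triple product in \eqref{S} by $\vartheta_i$. Since
$\vartheta_{m+1-i}=-q^{2i-m-1}\vartheta_i$, we can rewrite \eqref{S} in terms of
the $\vartheta_i$ with $0\le i\le m/2$. With $\ell=2m+4$, the exponents $h$
attached to $\vartheta_0$ and $\vartheta_1$ differ by $2/(m+2)\notin\ZZ$. By
Lemma~\ref{lem:zeros}, it suffices to find an expansion in which both occur.

In the expansion coming from \eqref{S}, their coefficients take the values
$\sum_{j=0}^mR_j(1;1)$ and $\sum_{j=1}^{m-1}R_j(1;1)$ at $q=1$. For $m\ge3$ both
are positive: this is clear if $s=1$, and follows from \eqref{two} otherwise.

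For $m=2$, write $\mathscr S_d$ for $\mathscr S_{(d,0)}$. Take $z=q^{1/2}$, and
apply the second relation in \eqref{Q}, with $k=1$, to $M_1^d1$. Since
$M_0M_1^d1=q^dM_1^d1$, we get
\[
W_{(d+2,0)}=(1-q^{1/2})W_{(d+1,0)}+q^{1/2}W_{(d,0)}+q^{d+1}W_{(d,1)}.
\]
The left-hand side of \eqref{Lambda} does not depend on $d_m$. Hence
\[
\mathscr S_{d+2}=(1-q)\mathscr S_{d+1}+q(1+q^{2d+1})\mathscr S_d.
\]
Apart from the factor $(-q;q^2)_\infty/(q^2;q^2)_\infty$, formula \eqref{single}
gives $\mathscr S_0=\vartheta_0$ and $\mathscr S_1=\vartheta_0+q\vartheta_1$. For
$d\ge1$ the recurrence then expresses $\mathscr S_d$ as
$u_d\vartheta_0+qv_d\vartheta_1$, where $u_d$ and $v_d$ are polynomials with
constant term $1$. So both products occur in this case too.
\end{proof}

\section{Concluding remarks}

Taking $\alpha_n=\delta_{n,r}$ in \eqref{main} shows that the multisums determine
every value $W_\bd(q^r)$. So Theorem~\ref{thm:finite} implies that, for generic
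$q$, the range $\bd\ge0$ in Corollary~\ref{cor:kostka} is exact: for no other
$\bd$ is the sum in \eqref{main}, with $y=z=q$, the same finite combination of
the series $\sum_nq^{m\binom{n+1}2-jn}f_n$ for all Bailey pairs. In the simplest
remaining case, \eqref{Msimple} gives the partial theta function
\[
W_{-\be_1}(t)=\sum_{n\ge1}(-1)^{n-1}q^{n^2}t^{2n-1}.
\]
We have not studied the modular properties of the series that arise from
negative shifts, and Theorem~\ref{thm:products} does not address them.

The sums $\mathscr C_{\be_j}$ count simple modules of Ariki--Koike algebras
\cite{CLSXY}. By \eqref{C}, every $\mathscr C_\bd$ with $\bd\ge0$ is a
combination of them in which each multiplier has nonnegative coefficients. A
bijective proof of this, in terms of Kleshchev multipartitions, would be welcome.

\end{document}
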